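\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\uac}{\overline{\mathrm{ac}}}
\newcommand{\lac}{\underline{\mathrm{ac}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Wreg}{\mathcal{W}_{\mathrm{reg}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\inn}{int}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{The Range of Amorphic Complexity and Entropy for Symbolic Model Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
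For every metric compactification $H$ of a countably infinite amenable group, we determine all values of the lower, upper and exact amorphic complexity of regular symbolic model sets over $H$. For Toeplitz subshifts the answer depends on the finite index subgroups of the acting group. We also show that every entropy in $[0,\log 2)$ is attained by a strictly ergodic 0-1 subshift which is almost automorphic over $H$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $G$ is a countably infinite amenable group and $(H,\tau)$ is a \textit{metric compactification} of $G$. This means that $H$ is a compact metrizable group and $\tau:G\to H$ is an injective homomorphism with dense image. The cut and project method turns a \textit{window} $W\subseteq H$ into the \textit{symbolic model set} $x_W=\one_W\circ\tau\in\{0,1\}^G$, whose orbit closure we denote by $X_W$. If $W$ lies in the class $\mathcal W(H)$ of proper, generic and irredundant windows, then $x_W$ is almost automorphic over $H$. The subclass $\Wreg(H)$ consists of the windows whose boundary is a Haar null set. When $H$ is an odometer, these produce regular Toeplitz arrays.

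Drewlo \cite{Dre26} used this method to study two questions.
\begin{itemize}
\item Which numbers occur as the amorphic complexity of a regular Toeplitz $G$-subshift?
\item Which numbers occur as the entropy of an almost automorphic $G$-subshift with prescribed maximal equicontinuous factor?
\end{itemize}
For the first question, he realized every $a\in[1,\infty)$ over suitable odometers of finitely generated, torsion-free, nilpotent groups \cite[Thm.~1.2]{Dre26}. Kasjan and Keller \cite{KK25} had realized $[1,\infty]$ for $G=\Z$, and \cite{FGJK23} realizes $[1,\infty)$ by regular model sets with internal group $\mathbb R$. We give the complete answer for every $G$ and every $H$.

It involves the following notion. A \textit{chain} in a group $\Gamma_0$ is an infinite sequence $\Gamma_0\supsetneq\Gamma_1\supsetneq\dots$ of finite index subgroups, which have to be open if $\Gamma_0$ is a compact group. They need not be normal or have trivial intersection. The $n$-th step is \textit{cyclic} if $\Gamma_{n+1}$ is normal in $\Gamma_n$ with cyclic quotient. We call the chain \textit{gradual} if, for every $\delta>0$, all but finitely many non-cyclic steps satisfy
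\[ [\Gamma_n:\Gamma_{n+1}]\le[\Gamma_0:\Gamma_n]^{\delta}. \]

\begin{thm}\label{thm:ac}
Let $d\in\{0,1,\dots,\infty\}$ be the topological dimension of $H$, and let $W$ range over $\Wreg(H)$.
\begin{enumerate}
\item The values of the lower amorphic complexity $\lac(X_W)$ form the set $[d,\infty]$.
\item The values of the upper amorphic complexity $\uac(X_W)$ form the set $[\max\{1,d\},\infty]$.
\item The values of $\ac(X_W)$, taken over all $W$ for which it exists, form the set $[\max\{1,d\},\infty]$ if $d\ge1$ or if $H$ has a gradual chain. Otherwise they form the set $\{\infty\}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:toeplitz}
Let $G$ be residually finite, and let $X$ range over the infinite regular Toeplitz subshifts in $\{0,1\}^G$. The values of $\uac(X)$ form the set $[1,\infty]$. The values of $\ac(X)$ form the set $[1,\infty]$ if $G$ has a gradual chain, and the set $\{\infty\}$ otherwise.
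\end{cor}

A gradual chain exists whenever some finite index subgroup has arbitrarily large finite solvable quotients, since these can be refined into cyclic steps. This covers every odometer of every residually finite, virtually solvable group, and also groups such as the Grigorchuk group. In contrast, Proposition~\ref{prop:example} exhibits a residually finite amenable group without a gradual chain. Hence \cite[Thm.~1.2]{Dre26} extends to all residually finite amenable groups for $\uac$, but not for $\ac$.

The bound $\lac\ge d$ is a consequence of classical dimension theory, as observed by Fuhrmann and Gr\"oger \cite{FG20}. The gap between $0$ and $1$ was known for constant length substitutions \cite[Cor.~1.3]{FG20}; see also \cite{GK26}. There is no such gap for arbitrary subshifts \cite{Kul24}. The necessity of a gradual chain rests on the structure theorem for approximate groups of Breuillard, Green and Tao \cite{BGT12}.

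For the second question, \cite[Thm.~1.4]{Dre26} realizes every $h\in[0,\log2)$ over every $H$, provided that $G$ is residually finite. This strengthened Krieger's Theorem \cite{Kri07,LS18}. We remove residual finiteness, which admits groups such as $\mathbb Q$ and $\mathbb Q/\Z$, and we obtain strict ergodicity.

\begin{thm}\label{thm:entropy}
For every $h\in[0,\log2)$ there is $W\in\mathcal W(H)$ such that $X_W$ is strictly ergodic and $\htop(X_W)=h$. In particular, $x_W$ is almost automorphic over $H$.
\end{thm}

Strictly ergodic Toeplitz subshifts of prescribed entropy were known for $\Z$ \cite{DL98} and for $\Z^d$ \cite{Dre24}. For residually finite amenable groups, {\L}\k{a}cka and Mroczek \cite{LM26} recently proved entropy density of uniquely ergodic subshifts. The Jewett--Krieger theorem for amenable groups \cite{Wei25} gives strictly ergodic models, but does not make them almost automorphic. Our proof adapts the block selection method of Grillenberger \cite{Gri73} to tilings which are read off from $H$.

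\textit{Structure of the article.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:model} expresses amorphic complexity through a norm on $H$. Theorem~\ref{thm:ac} and Corollary~\ref{cor:toeplitz} are proved in Section~\ref{sec:ac}, and Theorem~\ref{thm:entropy} in Section~\ref{sec:entropy}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Basic definitions and background}
The group $G$ acts on $\{0,1\}^G$ by $(gx)(t)=x(tg)$ and on $H$ by $g\xi=\tau(g)\xi$. The action on $H$ is free and minimal. Its only invariant probability measure is the Haar measure $\nu$, which has no atoms. We fix a bi-invariant metric $d_H$ on $H$.

A Borel set $W\subseteq H$ is \textbf{regular} if $\nu(\partial W)=0$, \textbf{proper} if $W=\ol{\inn W}$, \textbf{generic} if $\partial W\cap\tau(G)=\emptyset$, and \textbf{irredundant} if $W\xi=W$ implies $\xi=1_H$. A \textbf{step map} on $H$ is a map with finitely many values, each of which is taken on a regular set.

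For finite sets $K,F\subseteq G$ with $1_G\in K$, put $\inn_KF=\{g\in F:Kg\subseteq F\}$. A non-empty set $F$ is \textbf{$(K,\delta)$-invariant} if $|\inn_KF|\ge(1-\delta)|F|$. This property passes to right translates of $F$. A statement holds for \textbf{sufficiently invariant} $F$ if there is a pair $(K,\delta)$ such that it holds for all $(K,\delta)$-invariant $F$. By the uniform ergodic theorem, for every real step map $f$ and every $\eta>0$,
\begin{equation}\label{eq:uet}
\sup_{\xi\in H}\Big|\frac1{|F|}\sum_{g\in F}f(g\xi)-\int f\,d\nu\Big|<\eta\quad\text{for sufficiently invariant }F.
\end{equation}

Given a F\o lner sequence $\mathcal F=(F_n)$, the Besicovitch pseudometric is
\[ D_{\mathcal F}(x,y)=\limsup_{n\to\infty}\frac{|\{g\in F_n:x(g)\ne y(g)\}|}{|F_n|}. \]
The \textbf{lower} and \textbf{upper amorphic complexity} of a subshift $X$ are the lower and upper box dimension of $(X,D_{\mathcal F})$; see \cite{FGJ16,FGJK23}. If they agree, their common value is $\ac(X)$. For entropy we refer to \cite{KL16}. We use the variational principle and the upper semicontinuity of $\mu\mapsto h_\mu$ on the full shift.

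We also use that $H$ has a decreasing sequence of closed normal subgroups $K_n$ with trivial intersection and Lie quotients, and that $\dim H=\sup_n\dim H/K_n$. In particular, $\dim H=0$ if and only if $H$ is profinite \cite{HM20}.

\subsection{Norms on compact groups}
A \textbf{pseudonorm} is a continuous map $\lambda:H\to[0,\infty)$ with $\lambda(1_H)=0$, $\lambda(\xi^{-1})=\lambda(\xi)$ and $\lambda(\xi\eta)\le\lambda(\xi)+\lambda(\eta)$. It is a \textbf{norm} if it vanishes only at $1_H$. In that case the left-invariant metric $\lambda(\xi^{-1}\eta)$ generates the topology of $H$, by compactness.

We write $B_\lambda(r)=\{\lambda<r\}$ and $v_\lambda(r)=\nu(B_\lambda(r))$, and we drop the index when $\lambda$ is clear. The \textbf{lower} and \textbf{upper exponent} of $\lambda$ are the lower and upper limit of $\log v(r)/\log r$ as $r\to0$. If they agree, we call their value the \textbf{exponent} of $\lambda$.

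Around the points of a maximal $r$-separated set, the balls of radius $r$ cover and the balls of radius $r/2$ are disjoint. Hence the two exponents are the lower and upper box dimension of $(H,\lambda)$. For the same reason,
\begin{equation}\label{eq:cover}
B(s)\text{ is covered by at most }\frac{v(s+r/2)}{v(r/2)}\text{ left translates of }B(r).
\end{equation}

\section{Symbolic model sets}\label{sec:model}
Every Borel set $W\subseteq H$ defines a pseudonorm
\[ \ell_W(\xi)=\nu(W\sd W\xi). \]
We have $\ell_{\zeta W}=\ell_W$ for $\zeta\in H$, and $\ell_{\bigcup_iW_i}\le\sum_i\ell_{W_i}$. If $W$ is proper and $\ell_W(\xi)=0$, then the open null sets $\inn W\setminus W\xi$ and $\inn (W\xi)\setminus W$ are empty, so $W\xi=W$. Thus $\ell_W$ is a norm whenever $W$ is proper and irredundant.

The next lemma is essentially \cite[Thm.~5.2 and Cor.~6.2]{Dre26}. We include the proof because we need (2) without irredundancy.

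\begin{lem}\label{lem:model}
\begin{enumerate}
\item If $W\in\mathcal W(H)$, then $X_W$ is minimal and $x_W$ is almost automorphic over $H$.
\item If $W$ is regular, then $\lac(X_W)$ and $\uac(X_W)$ are the lower and upper exponent of $\ell_W$, for every F\o lner sequence.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z\subseteq\{0,1\}^G\times H$ be the orbit closure of $(x_W,1_H)$. It projects onto $X_W$ and onto $H$. Every $(y,\xi)\in Z$ satisfies
\begin{equation}\label{eq:sandwich}
\one_{\inn W}(g\xi)\le y(g)\le\one_{\ol W}(g\xi)\qquad(g\in G).
\end{equation}

(1) Suppose $(y,\xi),(y,\eta)\in Z$. Then \eqref{eq:sandwich}, density of $\tau(G)$ and properness give $W\xi^{-1}=W\eta^{-1}$, so $\xi=\eta$. Thus $Z$ is the graph of a factor map $X_W\to H$. By genericity, its fibre over $1_H$ is $\{x_W\}$. Every minimal subset of $X_W$ maps onto $H$ and therefore contains $x_W$.

(2) For $(y,\xi),(z,\eta)\in Z$, formulas \eqref{eq:sandwich} and \eqref{eq:uet} give
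\[ D_{\mathcal F}(y,z)=\nu(W\xi^{-1}\sd W\eta^{-1})=\ell_W(\xi^{-1}\eta). \]
So $(X_W,D_{\mathcal F})$ and $(H,\ell_W)$ have isometric metric quotients.
\end{proof}

\begin{lem}\label{lem:normalize}
If $W$ is regular and $\ell_W$ is a norm, then $\ell_W=\ell_{W'}$ for some $W'\in\Wreg(H)$.
\end{lem}
\begin{proof}
Take $W'=\zeta\,\ol{\inn W}$ with $\zeta$ outside the null set $\tau(G)(\partial W)^{-1}$.
\end{proof}

For a Toeplitz array we use the following dictionary \cite[Prop.~5.5]{Dre26}. Let $H$ be the odometer of a decreasing sequence of finite index normal subgroups $\Gamma_n$ of $G$ with trivial intersection. Then $W\mapsto x_W$ maps the proper, generic, regular windows onto those regular Toeplitz arrays in which every position has some $\Gamma_n$ as a period. If $G$ is residually finite, every regular Toeplitz array arises in this way for some sequence $(\Gamma_n)$.

\section{Amorphic complexity}\label{sec:ac}
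\subsection{Lower estimates}
The following argument is modelled on Morrey's embedding theorem. A function whose $L^1$-modulus of continuity is Lipschitz on a space of dimension less than one cannot jump.

\begin{prop}\label{prop:lower}
Let $W$ be a Borel set with $\nu\{\ell_W=0\}=0$, and put $v_k=v_{\ell_W}(2^{-k})$. Then $\sum_k2^{-k}/v_k=\infty$. In particular, the upper exponent of $\ell_W$ is at least $1$.
\end{prop}
\begin{proof}
Let $B_k=\{\ell_W<2^{-k}\}$ and $(A_ku)(y)=v_k^{-1}\int_{B_k}u(yb)\,d\nu(b)$. Then
\[ \|A_ku\|_\infty\le\min\{\|u\|_\infty,\ \|u\|_1/v_k\}. \]
For $\zeta\in H$ put $f=\one_W-\one_{\zeta W}$. Since $\|f-f(\cdot\,b)\|_1\le2\ell_W(b)$, we have $\|f-A_kf\|_1\le2^{1-k}$. For $n>m$,
\[ A_nf=A_n\cdots A_mf+\sum_{k=m}^{n-1}A_n\cdots A_{k+1}(f-A_kf). \]
We estimate each term in $L^\infty$ and use that $A_nf\to f$ in $L^1$. This gives
\[ \|f\|_\infty\le\frac{\|f\|_1}{v_m}+\sum_{k\ge m}\frac{2^{1-k}}{v_{k+1}}. \]

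Suppose that the series converges, and fix $m$ such that the last sum is less than $1/2$. For all $\zeta$ near $1_H$ we have $\|f\|_1<v_m/2$, hence $\|f\|_\infty<1$. As $f$ is integer valued, it vanishes almost everywhere. So the subgroup $\{\zeta:\nu(W\sd\zeta W)=0\}$ is open and contains an open normal subgroup $N$. Up to a null set, $W$ is then a union of cosets $Ny=yN$. Thus $\ell_W$ vanishes on $N$, a contradiction.

If the upper exponent were less than some $\beta<1$, then $v_k\ge2^{-\beta k}$ for large $k$, and the series would converge.
\end{proof}

\begin{cor}\label{cor:lower}
Every $W\in\Wreg(H)$ satisfies $\uac(X_W)\ge1$ and $\lac(X_W)\ge\dim H$.
\end{cor}
\begin{proof}
Here $\ell_W$ is a norm, so the first bound follows from Proposition~\ref{prop:lower}. The topological dimension of a compact metric space is at most its Hausdorff dimension \cite[Ch.~VII]{HW41}, hence at most its lower box dimension. This gives the second bound.
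\end{proof}

\subsection{Windows adapted to a norm}
In this subsection $\lambda$ is a norm, and $B$ and $v$ refer to $\lambda$. We start with a standard way of finding balls with thin boundary.

\begin{lem}\label{lem:radius}
For every $r>0$ there is $\rho\in(r,2r)$ such that $B(\rho)$ is regular and
\[ \ell_{B(\rho)}(\xi)\le8\,v(3r)\min\{1,\lambda(\xi)/r\}\qquad(\xi\in H). \]
\end{lem}
\begin{proof}
Let $\sigma$ be the image of $\nu|_{B(3r)}$ under $\lambda$. By the Hardy--Littlewood inequality, the maximal function of $\sigma$ exceeds $4v(3r)/r$ on a set of length at most $3r/4$. So some $\rho\in(r,2r)$ satisfies $\sigma([\rho-s,\rho+s])\le8s\,v(3r)/r$ for all $s>0$. In particular, $\nu\{\lambda=\rho\}=0$.

If $\lambda(\xi)\le r$, the estimate follows from $B(\rho)\sd B(\rho)\xi\subseteq\{|\lambda-\rho|\le\lambda(\xi)\}$. Otherwise it is trivial.
\end{proof}

\begin{prop}\label{prop:window}
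Put $r_k=2^{-k}$. Let $q_k$ be positive integers with $\sum_kq_kv(20r_k)<\infty$. Then every neighbourhood of $1_H$ contains a regular set $W$ such that $\ell_W$ is a norm and, for some $k_1\in\N$ and $C>0$,
\begin{align}
\ell_W(\xi)&\ge q_kv(r_k)\quad\text{if }k\ge k_1\text{ and }4r_k\le\lambda(\xi)<8r_k,\label{eq:low}\\
\ell_W(\xi)&\le C\lambda(\xi)+8\sum_{k\ge k_1}q_kv(3r_k)\min\{1,\lambda(\xi)/r_k\}\quad\text{for all }\xi.\label{eq:up}
\end{align}
\end{prop}
\begin{proof}
The group $H$ has no isolated points. Choose $y\in H$ and $s>0$ such that $\lambda(y)\ge10s$ and $B(s)\cup yB(s)$ lies in the given neighbourhood. Choose points $z_j\ne1_H$ with $\lambda(z_1)\le s/2$ and $\lambda(z_{j+1})\le\lambda(z_j)/3$, and put $t_j=\lambda(z_j)/4$. The balls $z_jB(2t_j)$ are pairwise disjoint, lie in $B(s)$ and shrink to $1_H$. Choose $k_1<k_2<\dots$ such that
\[ 10r_{k_j}\le t_j\quad\text{and}\quad\sum_{k\ge k_j}q_kv(20r_k)<v(t_j). \]

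For $k=k_j,\dots,k_{j+1}-1$ in turn, we choose a set $Y_k\subseteq z_jB(t_j)$ of $q_k$ points, one point at a time. Each new point has to avoid the balls $zB(20r_l)$ around all previously chosen points $z\in Y_l$ with $k_j\le l\le k$. These balls have total measure less than $v(t_j)$, so the choice is possible. As a result, the balls $zB(10r_k)$ with $k\ge k_1$ and $z\in Y_k$ are pairwise disjoint subsets of $B(s)$.

Let $\rho_k\in(r_k,2r_k)$ be given by Lemma~\ref{lem:radius}, and put $R=\bigcup_{k\ge k_1}Y_kB(\rho_k)$. Take another radius $\rho$ from that lemma, so small that $\rho<\min\{s,r_{k_1}\}$ and $v(\rho)<\nu(R)$. Define
\[ D=yB(\rho),\qquad W=R\cup D. \]
The balls forming $W$ are regular and accumulate only at $1_H$, so $W$ is regular. Summing the estimates of Lemma~\ref{lem:radius} gives \eqref{eq:up}.

Suppose $4r_k\le\lambda(\xi)<8r_k$ and $z\in Y_k$. Then $zB(\rho_k)\xi$ lies in $zB(10r_k)\setminus zB(\rho_k)$, which is disjoint from $W$. This proves \eqref{eq:low}, and it shows that $\ell_W(\xi)>0$ for $0<\lambda(\xi)<2\rho$. If $2\rho\le\lambda(\xi)<2s$, then $D\xi$ misses both $D$ and $B(s)$, so $\ell_W(\xi)>0$. If $\lambda(\xi)\ge2s$, then $R\xi$ misses $R$, so $\ell_W(\xi)\ge\nu(R)-\nu(D)>0$. Hence $\ell_W$ is a norm.
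\end{proof}

\begin{cor}\label{cor:exists}
Every neighbourhood of $1_H$ contains a regular set $W$ for which $\ell_W$ is a norm.
\end{cor}
\begin{proof}
Let $\lambda_0=d_H(\cdot,1_H)$ and choose $s_k>0$ with $v_{\lambda_0}(s_k)\le2^{-k}$. The norm $\lambda=\sum_k2^{-k}\min\{1,\lambda_0/s_k\}$ satisfies $v_\lambda(2^{-k})\le2^{-k}$. Apply Proposition~\ref{prop:window} with $q_k=1$.
\end{proof}

\begin{prop}\label{prop:realize}
If $H$ has a norm with exponent $\alpha\in[1,\infty)$, then for every $a\in[\alpha,\infty]$ there is $W\in\Wreg(H)$ with $\ac(X_W)=a$.
\end{prop}
\begin{proof}
Let $\lambda$ be such a norm, so that $v(cr_k)=r_k^{\alpha+o(1)}$ for each fixed $c>0$. By Lemmas~\ref{lem:model} and~\ref{lem:normalize}, it suffices to find a regular set $W$ such that $\ell_W$ is a norm with exponent $a$.

For $a<\infty$ put $\theta=\alpha/a\in(0,1]$ and $q_k=\lceil r_k^\theta/v(20r_k)\rceil$. Since $\theta\le\alpha$, we have $q_kv(cr_k)=r_k^{\theta+o(1)}$. So Proposition~\ref{prop:window} applies. As $\xi\to1_H$, estimate \eqref{eq:low} gives $\ell_W(\xi)\ge\lambda(\xi)^{\theta+o(1)}$. For every $\theta'\in(0,\theta)$, estimate \eqref{eq:up} and two geometric series give
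\[ \ell_W(\xi)=O\Big(\lambda(\xi)+\sum_kr_k^{\theta'}\min\{1,\lambda(\xi)/r_k\}\Big)=O(\lambda(\xi)^{\theta'}). \]
Hence $\ell_W(\xi)=\lambda(\xi)^{\theta+o(1)}$. Since $\ell_W$ is a norm, its balls shrink to $1_H$, and so its exponent is $\alpha/\theta=a$.

For $a=\infty$ take $q_k=\lceil k^{-2}/v(20r_k)\rceil$. Then \eqref{eq:low} gives $\ell_W(\xi)\ge\lambda(\xi)^{o(1)}$, and the exponent of $\ell_W$ is infinite.
\end{proof}

\subsection{Norms with a finite exponent}
\begin{lem}\label{lem:combine}
Let $\lambda_1,\lambda_2,\dots$ be pseudonorms bounded by $1$ whose only common zero is $1_H$. If every $\max\{\lambda_1,\dots,\lambda_n\}$ has the same exponent $\alpha<\infty$, then $H$ has a norm with exponent $\alpha$.
\end{lem}
\begin{proof}
Choose $1>\delta_1>\delta_2>\dots$ tending to $0$ such that $\nu\{\max_{m\le n}\lambda_m<r\}\ge r^{\alpha+1/n}$ for all $r\le\delta_n$. Then $\lambda=\sup_n\delta_n\lambda_n$ is a norm. Its lower exponent is at least $\alpha$ because $\lambda\ge\delta_1\lambda_1$. For $\delta_{n+1}<r\le\delta_n$, the ball $B_\lambda(r)$ contains $\{\max_{m\le n}\lambda_m<r\}$. So its upper exponent is at most $\alpha$.
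\end{proof}

\begin{prop}\label{prop:norms}
\begin{enumerate}
\item If $1\le d=\dim H<\infty$, then $H$ has a norm with exponent $d$.
\item If $H$ is profinite and has a gradual chain, then $H$ has a norm with exponent $1$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We may assume that all the Lie groups $H/K_n$ have dimension $d$. Equip each with a bi-invariant Riemannian metric. Let $\lambda_n(\xi)$ be the distance from $\xi K_n$ to the identity, truncated at $1$, and equal to $1$ off the identity component. Then $\lambda_n$ has exponent $d$. For $m\le n$ the projection $H/K_n\to H/K_m$ is Lipschitz, so $\max_{m\le n}\lambda_m$ is comparable to $\lambda_n$. Apply Lemma~\ref{lem:combine}.

(2) Let $(\Gamma_n)$ be a gradual chain and $I_n=[H:\Gamma_n]$. Put $\lambda_1=0$ on $\bigcap_n\Gamma_n$, and define $\lambda_1$ on $\Gamma_n\setminus\Gamma_{n+1}$ as follows.
\begin{itemize}
\item If the $n$-th step is not cyclic, let $\lambda_1(\xi)=1/I_{n+1}$.
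\item If it is cyclic, identify $\Gamma_n/\Gamma_{n+1}$ with $\Z/p\Z$. Let $\lambda_1(\xi)=|t|/I_{n+1}$, where $t$ is the image of $\xi$ and $|t|$ is its cyclic distance from $0$.
\end{itemize}
In both cases $1/I_{n+1}\le\lambda_1\le1/(2I_n)$ on $\Gamma_n\setminus\Gamma_{n+1}$.

To check the triangle inequality for $\xi$ and $\eta$, not both in $\bigcap_n\Gamma_n$, let $n$ be maximal with $\xi,\eta\in\Gamma_n$. If $\xi\eta\in\Gamma_{n+1}$, or if the step is not cyclic, then $\lambda_1(\xi\eta)\le1/I_{n+1}\le\max\{\lambda_1(\xi),\lambda_1(\eta)\}$. Otherwise use the triangle inequality in $\Z/p\Z$. Symmetry and continuity are clear, so $\lambda_1$ is a pseudonorm.

Let $1/I_{n+1}<r\le1/I_n$. Then $\Gamma_{n+1}\subseteq B_{\lambda_1}(r)\subseteq\Gamma_n$. At a cyclic step the ball consists of $\min\{p,2\lceil rI_{n+1}\rceil-1\}$ cosets of $\Gamma_{n+1}$, so $r\le v_{\lambda_1}(r)\le3r$. At a non-cyclic step the ball is $\Gamma_n$, so $\log v_{\lambda_1}(r)/\log r$ lies between $\log I_n/\log I_{n+1}$ and $1$. As the chain is gradual, $\lambda_1$ has exponent $1$.

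Now let $\Delta_2\supseteq\Delta_3\supseteq\dots$ be open subgroups with trivial intersection, and put $\lambda_n=\one_{H\setminus\Delta_n}$ for $n\ge2$. Some left coset of $\Delta_n$ meets $B_{\lambda_1}(r/2)$ in a set $S$ of measure at least $\nu(\Delta_n)v_{\lambda_1}(r/2)$. For $z\in S$ we have $z^{-1}S\subseteq B_{\lambda_1}(r)\cap\Delta_n$. So $\max_{m\le n}\lambda_m$ has exponent $1$, and Lemma~\ref{lem:combine} applies.
\end{proof}

For the converse of (2) we use the following part of the Breuillard--Green--Tao theorem.

\begin{thm}[{\cite[Thm.~1.6]{BGT12}}]\label{thm:BGT}
For every $L\ge1$ there is $C\ge1$ with the following property. Let $A$ be a finite symmetric subset of a group which contains the identity, and suppose that $A^2$ is covered by at most $L$ left translates of $A$. Then there are a subgroup $\Lambda$ and a normal subgroup $N\subseteq A^4$ of $\Lambda$ such that $\Lambda/N$ is nilpotent and $A$ is covered by at most $C$ left cosets of $\Lambda$.
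\end{thm}

\begin{prop}\label{prop:necessary}
If $H$ is profinite and has a pseudonorm with exponent $a\in(0,\infty)$, then $H$ has a gradual chain.
\end{prop}
\begin{proof}
Let $B_k=B(2^{-k})$ and $b_k=-\log\nu(B_k)$. Then $b_k=ck+o(k)$ with $c=a\log2>0$. Call $k$ \textit{doubling} if $b_{k+1}-b_{k-2}\le3c+1$. For fixed $\delta>0$, telescoping gives
\[ \sum_{n\le k\le(1+\delta)n}(b_{k+1}-b_{k-2})=3c\delta n+o(n). \]
So for large $n$ the interval $[n,(1+\delta)n]$ contains a doubling integer. The doubling integers $k_1<k_2<\dots$ therefore satisfy $k_{j+1}/k_j\to1$.

By \eqref{eq:cover}, the set $B_{k_j}^2\subseteq B_{k_j-1}$ is covered by at most $L=e^{3c+1}$ left translates of $B_{k_j}$. Choose an open normal subgroup $M\subseteq B_{k_j}$ and apply Theorem~\ref{thm:BGT} to the image of $B_{k_j}$ in $H/M$. Taking preimages, we obtain open subgroups $N_j\trianglelefteq\Lambda_j$ such that
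\begin{itemize}
\item $\Lambda_j/N_j$ is finite and nilpotent;
\item $N_j\subseteq B_{k_j}^4M\subseteq B(5\cdot2^{-k_j})$;
\item $B_{k_j}$ is covered by at most $C$ left cosets of $\Lambda_j$, where $C$ does not depend on $j$.
\end{itemize}

Put $\Theta_j=N_1\cap\dots\cap N_j$. Then $\log[H:\Theta_j]\ge ck_j-o(k_j)$. By \eqref{eq:cover}, the set $\Theta_j\subseteq B(5\cdot2^{-k_j})$ is covered by at most
\[ v(6\cdot2^{-k_j})\big/v(2^{-k_{j+1}-1})=e^{o(k_j)} \]
left translates of $B_{k_{j+1}}$. Hence it meets only $e^{o(k_j)}$ left cosets of $\Lambda_{j+1}$, and
\[ \log[\Theta_j:\Theta_j\cap\Lambda_{j+1}]=o(k_j)=o(\log[H:\Theta_j]). \]
The group $(\Theta_j\cap\Lambda_{j+1})/\Theta_{j+1}$ embeds into $\Lambda_{j+1}/N_{j+1}$. So we can pass from $\Theta_j\cap\Lambda_{j+1}$ to $\Theta_{j+1}$ by cyclic steps. Insert these steps into
\[ H\supseteq\Theta_1\supseteq\Theta_1\cap\Lambda_2\supseteq\Theta_2\supseteq\Theta_2\cap\Lambda_3\supseteq\dots \]
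and delete repetitions. The indices tend to infinity, so the result is a gradual chain.
\end{proof}

\subsection{Arbitrary odometers}
In the absence of a gradual chain, the lower and the upper complexity can still be prescribed separately.

\begin{lem}\label{lem:random}
Let $Q$ be a finite group of order $M\ge2$, and let $48\log(2M)\le q\le M/2$. Then there is $P\subseteq Q$ with $|P|\le2q$ and $|P\xi\setminus P|\ge q/12$ for all $\xi\in Q\setminus\{1\}$.
\end{lem}
\begin{proof}
Put each element into $P$ independently with probability $p=q/M$. For $\xi\ne1$ there are at least $M/3$ disjoint pairs $(z,z\xi)$. The number of these pairs with $z\in P$ and $z\xi\notin P$ is binomial, with mean at least $Mp(1-p)/3\ge q/6$. By Chernoff's bound it is less than $q/12$ with probability at most $e^{-q/48}\le1/(2M)$. Also, $|P|>2q$ has probability at most $1/2$. These probabilities add up to less than $1$.
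\end{proof}

\begin{prop}\label{prop:odometer}
Let $H$ be profinite. Every $a\in[1,\infty)$ is a value of $\uac(X_W)$, and every $b\in[0,\infty]$ is a value of $\lac(X_W)$, with $W\in\Wreg(H)$.
\end{prop}
\begin{proof}
Fix open normal subgroups $H=\Delta_0\supsetneq\Delta_1\supsetneq\dots$ with trivial intersection, and points $y_n\in\Delta_{n-1}\setminus\Delta_n$. Suppose that we are given decreasing open normal subgroups $\Gamma_n\subseteq\Delta_{n+1}$, of index $J_n$ in $H$, and numbers $m_n>0$ such that for $n\ge1$
\begin{equation}\label{eq:param}
m_n\le\nu(\Delta_n)/2,\qquad m_{n+1}\le m_n/2,\qquad m_nJ_n\ge48\log(2J_n).
\end{equation}
Apply Lemma~\ref{lem:random} to $\Delta_n/\Gamma_n$ with $q=m_nJ_n$. This gives a union $P_n\subseteq\Delta_n$ of cosets of $\Gamma_n$ with
\[ \nu(P_n)\le2m_n,\qquad\nu(P_n\xi\setminus P_n)\ge m_n/12\quad\text{for }\xi\in\Delta_n\setminus\Gamma_n. \]
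In particular, $\emptyset\ne P_n\ne\Delta_n$. The cosets $y_n\Delta_n$ are disjoint and shrink to $1_H$. Hence $W=\{1_H\}\cup\bigcup_ny_nP_n$ is proper with $\partial W=\{1_H\}$. So $W$ is regular and irredundant, and $\ell_W$ is a norm.

If $\xi\in\Gamma_n$, then $\ell_W(\xi)\le\sum_{j>n}4m_j\le8m_{n+1}$. If $\xi\in\Delta_1\setminus\Gamma_n$, let $j\le n$ be minimal with $\xi\notin\Gamma_j$. Then $\xi\in\Delta_j$, so right multiplication by $\xi$ preserves $y_j\Delta_j$. Therefore $\ell_W(\xi)\ge m_j/12\ge m_n/12$. Outside $\Delta_1$, the norm $\ell_W$ is bounded away from $0$. For large $n$ we conclude that
\[ \{\ell_W<m_n/12\}\subseteq\Gamma_n\subseteq\{\ell_W<9m_{n+1}\}. \]
By monotonicity of $v_{\ell_W}$, the upper and lower exponent of $\ell_W$ are, respectively,
\[ \limsup_{n\to\infty}\frac{\log J_n}{-\log m_n}\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\log J_n}{-\log m_{n+1}}. \]

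To obtain the upper exponent $a$, put $m_n=48\log(2J_n)J_n^{-1/a}$. Choosing each $J_n$ large enough ensures \eqref{eq:param}.

To obtain the lower exponent $b$, put $m_1=\nu(\Delta_1)/2$. Let $m_{n+1}$ be $e^{-J_n}$ if $b=0$, $J_n^{-1/b}$ if $0<b<\infty$, and $1/\log J_n$ if $b=\infty$. Again \eqref{eq:param} holds if each $J_n$ is large enough, given $m_n$. Lemmas~\ref{lem:model} and~\ref{lem:normalize} finish the proof.
\end{proof}

\subsection{The range of values}
\begin{proof}[Proof of Theorem~\ref{thm:ac}]
By Corollary~\ref{cor:lower}, all values lie in the stated intervals. If $d=\infty$, it only remains to note that $\Wreg(H)\ne\emptyset$, by Corollary~\ref{cor:exists} and Lemma~\ref{lem:normalize}. If $1\le d<\infty$, all three claims follow from Propositions~\ref{prop:norms}(1) and~\ref{prop:realize}.

Let $d=0$. Proposition~\ref{prop:odometer} gives (1) and (2), where $b=\infty$ supplies a window with $\ac(X_W)=\infty$. If $H$ has a gradual chain, then (3) follows from Propositions~\ref{prop:norms}(2) and~\ref{prop:realize}. Conversely, if $\ac(X_W)$ exists and is finite, then $\ell_W$ has an exponent in $[1,\infty)$. Proposition~\ref{prop:necessary} then yields a gradual chain.
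\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:toeplitz}]
Let $H$ be an odometer of $G$. As $\tau(G)$ is dense, taking preimages of open subgroups preserves indices and cyclic steps. So a gradual chain in $H$ yields one in $G$. Conversely, let a gradual chain in $G$ be given. Choose the normal subgroups defining $H$ so that the $n$-th one lies in the $n$-th member of the chain. The closures of the members then form a gradual chain in $H$. Hence Theorem~\ref{thm:ac} provides all the claimed values.

Now let $X$ be an infinite regular Toeplitz subshift, and write $X=X_W$ with $W$ a proper regular window in an odometer $H$. If the subgroup $\{\ell_W=0\}$ had positive measure, it would be open. Its elements fix $W$, so $X$ would be finite. Thus Proposition~\ref{prop:lower} gives $\uac(X)\ge1$. If $\ac(X)$ exists and is finite, Proposition~\ref{prop:necessary} gives a gradual chain in $H$, hence in $G$.
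\end{proof}

\begin{prop}\label{prop:example}
Let $m_1=5$, $M_n=m_1!\cdots m_n!$ and $m_{n+1}=M_n^2$. The direct sum $G=\bigoplus_n\mathrm{Alt}(m_n)$ is amenable and residually finite, and it has no gradual chain.
\end{prop}
\begin{proof}
The group is locally finite, hence amenable, and it is clearly residually finite. The subgroup $T_n=\bigoplus_{j>n}\mathrm{Alt}(m_j)$ is perfect and has index at most $M_n$. For $m\ge5$, the group $\mathrm{Alt}(m)$ has no proper subgroup of index less than $m$. So every subgroup of $G$ of index less than $m_{n+1}$ contains $T_n$.

Given a chain $(\Gamma_k)$, let $k=k(n)$ be maximal with $T_n\subseteq\Gamma_k$. Then $k(n)\to\infty$. The $k$-th step is not cyclic, because the perfect group $T_n$ is not contained in $\Gamma_{k+1}$. Moreover $[G:\Gamma_k]\le M_n$ and $[G:\Gamma_{k+1}]\ge M_n^2$, so $[\Gamma_k:\Gamma_{k+1}]\ge[G:\Gamma_k]$. Hence the chain is not gradual.
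\end{proof}

\section{A strictly ergodic version of Krieger's Theorem}\label{sec:entropy}
We construct a decreasing sequence of subshifts by specifying which words may appear on tiles that depend on a point of $H$. Two operations alternate. One makes word frequencies almost constant. The other fixes the symbol on a small open set and adjusts the entropy.

\subsection{Tilings and rules}
A \textbf{tiling} is a step map $T$ which assigns to each $\xi\in H$ a finite set $T(\xi)\subseteq G$ containing $1_G$, such that $T(g\xi)=T(\xi)g^{-1}$ for $g\in T(\xi)$. The sets $T(\xi)\xi$ partition $H$ into finite \textbf{classes}. For fixed $\xi$, the sets $T(g\xi)g$ with $g\in G$ partition $G$ into the \textbf{tiles} of $\xi$. We write $E_T=\bigcup_\xi T(\xi)$, which is a finite set. Since $\nu$ is invariant, averaging a function over the classes does not change its integral.

\begin{lem}\label{lem:tiling}
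Let $T$ be a tiling, let $K\ni1_G$ be finite and let $\delta\in(0,1)$. There is a tiling $T'$ with $T(\xi)\subseteq T'(\xi)$ for all $\xi$, such that $T'(\xi)$ is $(K,\delta)$-invariant outside a set of measure less than $\delta$.
\end{lem}
\begin{proof}
Put $E=E_T$ and $\eta=\delta/4$. We apply the Ornstein--Weiss tower theorem \cite{OW87} (see also \cite{CJK18}) to the free action on $(H,\nu)$. It gives finitely many Borel sets $V_i$ and $(EK,\eta)$-invariant sets $S_i$ such that the sets $gV_i$, $g\in S_i$, are pairwise disjoint and cover measure at least $1-\eta$. Replace the $V_i$ by large compact subsets, and then by small regular neighbourhoods of these. So we may assume that the $V_i$ are regular, with covered measure at least $1-2\eta$.

For each $i$ and $\zeta\in V_i$, merge all $T$-classes contained in $S_i\zeta$ into one class $S\zeta$. Keep all other $T$-classes. This defines a tiling $T'$. We have $\inn_ES_i\subseteq S\subseteq S_i$, hence $\inn_{EK}S_i\subseteq\inn_KS$. So $S$ is $(K,\eta)$-invariant and $|S|\ge(1-\eta)|S_i|$. The merged classes therefore cover measure at least $1-3\eta$.
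\end{proof}

A \textbf{rule} $\cR=(T,\cA)$ consists of a tiling $T$ and a step map $\cA$ with $\emptyset\ne\cA(\xi)\subseteq\{0,1\}^{T(\xi)}$, such that $\cA(g\xi)=g\cA(\xi)$ for $g\in T(\xi)$. Here words are shifted like arrays. We put
\[ X_\cR(\xi)=\{x\in\{0,1\}^G:(gx)|_{T(g\xi)}\in\cA(g\xi)\text{ for all }g\in G\}. \]
This set is a product of non-empty finite sets, one for each tile of $\xi$. Let $\mu^\xi$ be the product of the uniform measures on these finite sets. We have $X_\cR(g\xi)=gX_\cR(\xi)$ and $\mu^{g\xi}=g_*\mu^\xi$. Therefore
\[ Y_\cR=\ol{\bigcup_{\xi\in H}X_\cR(\xi)} \]
is a subshift, and $\mu_\cR=\int\mu^\xi\,d\nu(\xi)$ is an invariant measure on it. Finally, put
\[ e(\xi)=\frac{\log|\cA(\xi)|}{|T(\xi)|},\qquad h(\cR)=\int e\,d\nu. \]
A rule $\cR'$ \textbf{refines} $\cR$ if $X_{\cR'}(\xi)\subseteq X_\cR(\xi)$ for all $\xi$.

\begin{lem}\label{lem:ruleentropy}
We have $\htop(Y_\cR)\le h(\cR)\le h_{\mu_\cR}$.
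\end{lem}
\begin{proof}
Put $E=E_T$ and let $F\subseteq G$ be finite. The tile of any $g\in\inn_EF$ lies in $F$. So the Shannon entropy of $x|_F$ under $\mu^\xi$ is at least $\sum_{g\in\inn_EF}e(g\xi)$. By concavity, its entropy under $\mu_\cR$ is at least $|\inn_EF|\,h(\cR)$. This proves the second inequality.

For the first, call $(T(g\xi),\cA(g\xi))_{g\in F}$ the \textit{name} of $\xi$. Let $L$ be the number of values of $(T,\cA)$, and let $\delta>0$. For small $r$, the points on whose $r$-ball $(T,\cA)$ is not constant lie in a regular set $N$ with $\nu(N)<\delta$. If $d_H(\xi,\xi')<r$, the names of $\xi$ and $\xi'$ can differ only where $g\xi'\in N$. Let $\xi'$ run through a finite $r$-net. By \eqref{eq:uet}, for sufficiently invariant $F$ there are at most $CL^{2\delta|F|}$ names, where $C$ is the size of the net.

Given the name of $\xi$, the number of words $x|_F$ with $x\in X_\cR(\xi)$ is at most
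\[ 2^{|F\setminus\inn_EF|}\exp\Big(\sum_{g\in F}e(g\xi)\Big). \]
Applying \eqref{eq:uet} to $e$ gives $\htop(Y_\cR)\le h(\cR)+2\delta\log L$. Now let $\delta\to0$.
\end{proof}

For a word $w\in\{0,1\}^K$ we write $[w]=\{x:x|_K=w\}$.

\begin{lem}\label{lem:frequencies}
Let $\cR$ be a rule, let $K\ni1_G$ be finite and let $\delta\in(0,1)$. There is a refinement $\cR'$ with $h(\cR')\ge h(\cR)-\delta$ such that every invariant probability measure $\mu'$ on $Y_{\cR'}$ satisfies $|\mu'[w]-\mu_\cR[w]|\le\delta$ for all $w\in\{0,1\}^K$.
\end{lem}
\begin{proof}
Put $\eta=\delta/5$ and $E=E_T$. For a finite set $S\subseteq G$, consider the condition
\begin{equation}\label{eq:typical}
\Big|\frac1{|S|}\sum_{g\in\inn_KS}\one_{[w]}(gx)-\mu_\cR[w]\Big|\le\eta\quad\text{for all }w\in\{0,1\}^K.
\end{equation}
It depends only on $x|_S$.

Under $\mu^\xi$, the variable $\one_{[w]}(gx)$ has mean $f_w(g\xi)$, where $f_w(\xi)=\mu^\xi[w]$ is a step map with integral $\mu_\cR[w]$. The variables belonging to $g$ and $g'$ are independent unless $g'\in K^{-1}EKg$. So the average in \eqref{eq:typical} has variance at most $|K|^2|E|/|S|$. By \eqref{eq:uet} and Chebyshev's inequality, there are $K'\supseteq K$ and $\eta'\le\eta$ with the following property. Every $(K',\eta')$-invariant set $S$ satisfies $\log2\le\eta|S|$, and for every $\xi$ condition \eqref{eq:typical} has $\mu^\xi$-probability at least $1/2$.

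Let $T'$ be given by Lemma~\ref{lem:tiling} for $(K',\eta')$. Call $\xi$ \textit{good} if $T'(\xi)$ is $(K',\eta')$-invariant. This depends only on the $T'$-class of $\xi$. Let $\cA'(\xi)$ consist of the restrictions to $S=T'(\xi)$ of the arrays $x\in X_\cR(\xi)$, where for good $\xi$ we keep only those satisfying \eqref{eq:typical}. Then $\cR'=(T',\cA')$ is a rule which refines $\cR$.

The set $S$ is a union of $T$-tiles of $\xi$. So there are $\exp\big(\sum_{g\in S}e(g\xi)\big)$ restrictions in total, and they all have the same $\mu^\xi$-probability. For good $\xi$ we keep at least half of them, and otherwise we keep all. Integrating gives $h(\cR')\ge h(\cR)-\eta$.

Let $F$ be sufficiently invariant. By \eqref{eq:uet}, for every $\xi$, all but $3\eta|F|$ elements of $F$ lie in $(K',\eta')$-invariant $T'$-tiles of $\xi$ which are contained in $F$. Every $x\in X_{\cR'}(\xi)$ satisfies \eqref{eq:typical} on each such tile $S$, and $|S\setminus\inn_KS|\le\eta|S|$. Hence
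\[ \Big|\frac1{|F|}\sum_{g\in F}\one_{[w]}(gx)-\mu_\cR[w]\Big|\le5\eta=\delta. \]
This inequality extends to all $x\in Y_{\cR'}$ by continuity. Integrate it with respect to $\mu'$.
\end{proof}

\begin{lem}\label{lem:fix}
Let $\cR$ be a rule with $h(\cR)>h\ge0$, let $O\subseteq H$ be open and non-empty, and let $\delta>0$. There are a refinement $\cR'$ with $h<h(\cR')<h+\delta$ and a non-empty open set $P\subseteq O$ such that $x(1_G)$ has the same value for all $\xi\in P$ and all $x\in X_{\cR'}(\xi)$.
\end{lem}
\begin{proof}
Partition $H$ into non-empty regular sets $P_1,\dots,P_L$ on which $(T,\cA)$ is constant, with $P_1$ an open subset of $O$. Choose them so small that each $P_i$ meets every class at most once and
\[ |E_T|\,\nu(P_i)\log2<\min\{\delta,\ h(\cR)-h\}. \]
Pick a word $w_i$ from the value of $\cA$ on $P_i$.

For $i=1,\dots,L$ in turn, treat all classes which meet $P_i$ and have not been treated before. If such a class meets $P_i$ in $\xi$, replace $\cA(g\xi)$ by $\{gw_i\}$ for all $g\in T(\xi)$. Each step produces a refinement and lowers the entropy of the rule by at most $|E_T|\nu(P_i)\log2$. After step $1$ the entropy is still greater than $h$, and after step $L$ it is $0$. Let $\cR'$ be the last of these rules whose entropy exceeds $h$, and let $P=P_1$.
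\end{proof}

\subsection{The construction}
As in \cite[Section~7]{Dre26}, we force irredundancy by prescribing the window on a small part of $H$.

\begin{lem}\label{lem:frame}
For every $\delta>0$ there are disjoint regular open sets $V_0,V_1$ with $\nu(V_0\cup V_1)<\delta$ such that $V_1\xi\cap V_0\ne\emptyset$ for all $\xi\ne1_H$.
\end{lem}
\begin{proof}
We use the norm $\lambda=d_H(\cdot,1_H)$. Choose $s>0$ and a regular open set $N\supseteq B(3s)$ with $\nu(N)<\delta/2$. Let $V_1\subseteq B(s)$ be the interior of a set given by Corollary~\ref{cor:exists}.

If $0<\lambda(\xi)<2s$, then $V_1\xi\subseteq N$ and $\nu(V_1\xi\setminus\ol{V_1})=\ell_{V_1}(\xi)/2>0$. If $\lambda(\xi)\ge2s$, then $V_1\xi$ is disjoint from $\ol{V_1}$. By compactness of $\{\lambda\ge2s\}$, some finite set meets $V_1\xi$ for all these $\xi$. Let $N'$ be a regular open neighbourhood of this finite set with $\nu(N')<\delta/2$. Then $V_0=(N\cup N')\setminus\ol{V_1}$ has the required properties.
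\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Take $V_0,V_1$ from Lemma~\ref{lem:frame} with $(1-\nu(V_0\cup V_1))\log2>h$. Let $\cR_0$ be the rule with $T\equiv\{1_G\}$ which allows only the symbol $i$ on $V_i$ and both symbols elsewhere. Then $h(\cR_0)>h$.

Let $(O_n)$ be a base of non-empty open sets of $H$, and let $K_n\ni1_G$ be finite sets increasing to $G$. Suppose that $\cR_{n-1}$ has been constructed, with $h(\cR_{n-1})>h$. Apply Lemma~\ref{lem:frequencies} with $K=K_n$ and
\[ \delta<\min\{2^{-|K_n|}/n,\ h(\cR_{n-1})-h\}. \]
Then apply Lemma~\ref{lem:fix} with $O=O_n$ and $\delta=1/n$, and call the result $\cR_n$. The rules refine each other, and $h(\cR_n)\to h$.

\textit{The limit subshift.} Let $Y=\bigcap_nY_{\cR_n}$. Any two invariant probability measures on $Y$ differ by at most $2/n$ on every set which depends only on the coordinates in $K_n$. Hence $Y$ has a unique invariant probability measure $\mu$. Every limit point of $(\mu_{\cR_n})$ is an invariant measure on $Y$, so $\mu_{\cR_n}\to\mu$. Upper semicontinuity, the variational principle and Lemma~\ref{lem:ruleentropy} give
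\[ h\le\limsup_{n\to\infty}h_{\mu_{\cR_n}}\le h_\mu\le\htop(Y)\le\inf_nh(\cR_n)=h. \]
So every non-empty subshift of $Y$ is uniquely ergodic and has entropy $h$.

\textit{The window.} By compactness, $X(\xi)=\bigcap_nX_{\cR_n}(\xi)\subseteq Y$ is non-empty for every $\xi$. For $i\in\{0,1\}$, let $U_i$ be the interior of
\[ \{\xi\in H:x(1_G)=i\text{ for all }x\in X(\xi)\}. \]
The sets $U_0$ and $U_1$ are disjoint, and $V_i\subseteq U_i$. Their union meets every $O_n$, so it is open and dense. By Baire's theorem, there is $\xi_0\in H$ whose whole orbit lies in $U_0\cup U_1$. Define
\[ W=\ol{U_1}\,\xi_0^{-1}. \]

This window is proper. It is generic because the boundary of $\ol{U_1}$ is disjoint from $U_0\cup U_1$. If $W\xi=W$, put $\eta=\xi_0^{-1}\xi\xi_0$. Then $V_1\eta\subseteq\ol{U_1}$ misses $V_0$, so $\eta=1_H$ and $\xi=1_H$. Thus $W\in\mathcal W(H)$.

Finally, let $x\in X(\xi_0)$ and $g\in G$. Since $gx\in X(g\xi_0)$, we have $x(g)=\one_{U_1}(g\xi_0)=x_W(g)$. Hence $x_W\in Y$, and $X_W$ is uniquely ergodic with entropy $h$. By Lemma~\ref{lem:model}(1), $X_W$ is minimal and $x_W$ is almost automorphic over $H$.
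\end{proof}

\end{document}
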